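# Multiple Testing under Dynamic Factor Models with Factors of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests that adjust for latent confounding factors work by estimating the factors and removing them. Their guarantees therefore need every factor to be strong enough to estimate, although a factor that is too weak to estimate can account for all discoveries. We determine what can be achieved with no condition on the loadings. For $p$ series of length $n$, we construct a procedure that asymptotically controls the false discovery rate for every loading matrix, given a bound on the Sharpe ratio of the factors. There may be up to $\sqrt n$ nonstationary factors. The errors may have unequal variances, heavy tails, cross-correlation and nonlinear serial dependence. We prove that the minimax boundary for discovering $s$ randomly placed signals is of order $\sqrt{\log(p/s)/n}+1/\sqrt s$, and that the procedure attains it without knowing $s$. This gives a phase transition. If $s\log(p/s)\gg n$, the boundary is the same as with observed factors, including the leading constant. If $s\log(p/s)\ll n$, no valid procedure attains even its order.

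## 1. Introduction

An investor who screens thousands of funds must decide whether a high average return reflects skill or payment for a risk that her benchmark omits (Barras et al., 2010). A geneticist who screens thousands of genes faces the same question about unrecorded batch effects (Leek and Storey, 2008). Both problems lead to the factor model
$$X_t=\mu+BF_t+\mathcal E_t,\qquad t=1,\dots,n. \tag{1}$$
Here $X_t\in\mathbb R^p$ is observed, $F_t\in\mathbb R^r$ is a vector of latent factors, $B$ is a deterministic loading matrix, and $\mathcal E_t$ is the idiosyncratic error. The factors need not have mean zero, so they confound $\mu$. We wish to test
$$H_{0i}:\mu_i=0\quad\text{against}\quad H_{1i}:\mu_i\ne0,\qquad i=1,\dots,p.$$
If $\mathcal R$ is the rejection set and $\mathcal I_0=\{i:\mu_i=0\}$, the false discovery proportion is $\mathrm{FDP}=|\mathcal R\cap\mathcal I_0|/(|\mathcal R|\vee1)$. Its mean is the false discovery rate (FDR) of Benjamini and Hochberg (1995), which should not exceed a level $\beta$.

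For serially independent data, Fan et al. (2012, 2019) develop factor-adjusted FDP estimates and tests. Wang et al. (2017) and Giglio et al. (2021) allow confounding factors. Yang and Du (2023), whose paper is our starting point, allow nonlinear serial dependence as well. They combine principal components and a Fama–MacBeth regression with a chronological split of the sample. Their FDR theorem requires pervasive factors, $\|\mu\|=o(\sqrt{p/n})$, and more than $pn^{-1/4}$ strong signals.

### 1.1. Weak Factors

Normalize the factors to have identity covariance, and call the eigenvalues of $B^\top B$ their strengths. Pervasive factors have strength of order $p$. McKennan and Nicolae (2019) lower the requirement to order $p/n$, under further rate conditions. They prove a central limit theorem for each coordinate, with independent Gaussian errors and a known number of factors. Fan and Liao (2022) allow weaker factors and an overestimated number of them. Weak factors are also treated by Armstrong et al. (2022) for a regression coefficient in a panel, and by Pesaran and Smith (2025) for parameters of the risk premia.

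Any lower bound on strength excludes factors that matter for multiple testing. Consider a factor with loadings of order $\sqrt{(\log p)/n}$ on $k$ series. Its strength is only of order $k(\log p)/n$, yet its mean can make all $k$ series look significant.

We therefore leave $B$ unrestricted and bound the Sharpe ratio of the factors. For stationary factors with mean $\gamma$ and covariance $\Sigma_F$, the condition is $\gamma^\top\Sigma_F^{-1}\gamma<\kappa^2$ for a given $\kappa$. In finance this is a bound on the volatility of a stochastic discount factor (Hansen and Jagannathan, 1991). Some such bound is necessary, as Remark 5 shows.

Bounding a single confounder that acts on all outcomes is an idea from sensitivity analysis (Fogarty and Small, 2016; Zheng et al., 2024). Lin and Fogarty (2025) use it to bound the FDP in matched studies. To our knowledge, neither FDR control over all loading matrices with optimal power nor the corresponding detection boundary has been obtained, even for independent Gaussian observations.

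### 1.2. Main Results and Contributions

Let $f_i(\omega)=\sum_{\ell\in\mathbb Z}\operatorname{cov}(\mathcal E_{i,0},\mathcal E_{i,\ell})\cos(\ell\omega)$, and put
$$\sigma_i^2=f_i(0)+\kappa^2\max_\omega f_i(\omega).$$
The first term is the long-run variance. The second is the largest possible cost of adjusting for the factors.

Our first result is that one procedure controls the FDR for every $B$ (Theorem 1). It needs no minimal number of signals, no restriction on their sizes, and no estimate of the number of factors.

Our second result is that the procedure finds almost all of $s$ randomly placed signals once their sizes exceed
$$(1+\epsilon)\,\sigma_i\sqrt{\frac{2\log(p/s)}{n}}+\frac{C_n}{\sqrt s}, \tag{2}$$
where $\epsilon>0$ is arbitrary and $C_n\to\infty$ arbitrarily slowly (Theorem 2). No lower bound on the strength of any factor is needed.

Our third result is that neither term of (2) can be improved (Theorem 3). The first is necessary, with its constant, even when the factors are observed. The second is necessary in order for any procedure that is valid for all $B$. Weak factors thus cost nothing to first order when $s\log(p/s)\gg n$, and they determine the boundary when $s\log(p/s)\ll n$. Up to a logarithm, the transition stays in the same place if the errors are known to be i.i.d. standard normal.

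The procedure does not try to estimate the weak factors. It checks whether any admissible factors could explain a substantial share of a proposed set of discoveries. A weak factor may explain any single discovery, but the Sharpe bound limits how many it can explain at once.

### 1.3. Organization of the Paper

Section 2 describes the procedure, Section 3 states the theory, and Section 4 concludes. The proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|Y\|_q=(\mathbb E|Y|^q)^{1/q}$. Let $X$ and $\mathcal E$ be the $p\times n$ matrices with columns $X_t$ and $\mathcal E_t$, and let $F$ be the $n\times r$ matrix with rows $F_t^\top$. Put $\mathbf o=n^{-1/2}\mathbf 1_n$, $Q=I-\mathbf o\mathbf o^\top$ and $\widetilde X=XQ$. The rows of $X,\widetilde X,\mathcal E$, viewed as column vectors, are $x_i,\tilde x_i,e_i$. A set used as a subscript selects rows. The letter $K$ denotes constants that do not depend on $n$ and may differ between occurrences.

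## 2. Methodology

### 2.1. An Infeasible Estimator of $\mu$

Suppose that there are weights $M_1,\dots,M_n$ with
$$\frac1n\sum_tM_t=1,\qquad \sum_tM_tF_t=0,\qquad \frac1n\sum_t(M_t-1)^2\le\kappa^2. \tag{3}$$
If $\bar F$ and $\widehat\Sigma_F$ are the sample mean and covariance of the factors, then
$$M_t=1-\bar F^\top\widehat\Sigma_F^{-1}(F_t-\bar F) \tag{4}$$
satisfies (3) whenever $\bar F^\top\widehat\Sigma_F^{-1}\bar F\le\kappa^2$.

Write $u=n^{-1/2}(M_1,\dots,M_n)^\top=\mathbf o-w$, so that $w\perp\mathbf o$ and $\|w\|\le\kappa$. Then $Xu=\sqrt n\mu+\xi$, where $\xi=\mathcal Eu$. The observable vector $Z=X\mathbf o$ therefore satisfies
$$Z=\sqrt n\,\mu+\xi+\widetilde Xw. \tag{5}$$
The loadings do not appear in (5). All confounding is carried by one unknown vector $w$ of norm at most $\kappa$, which multiplies an observed matrix.

### 2.2. Multiple Testing Procedure

The inputs are $\beta$, $\kappa$, an upper bound $\eta$ on the proportion of nonzero means, and a number $\bar r\ge1$ of principal components. Define the decreasing thresholds
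$$z_k=1+\sqrt{2\log\frac{12\,p\log^2(ep/k)}{\beta k}},\qquad k=1,\dots,p.$$

**Step I: Standard errors by hedging.** Let $m=\lceil\log n\rceil$ and $J=\lfloor n/m\rfloor$. For $x\in\mathbb R^n$, let $x_{[1]},\dots,x_{[J]}$ be its first $J$ consecutive blocks of length $m$. Put
$$G(x)=\frac1J\sum_{j=1}^Jx_{[j]}x_{[j]}^\top,\qquad \varsigma(x)^2=\frac1m\mathbf 1_m^\top G(x)\mathbf 1_m+\kappa^2\|G(x)\|.$$
We estimate $\sigma_i$ after hedging series $i$ with a diversified portfolio:
$$\hat\sigma_i=\min\bigl\{\varsigma(\tilde x_i-\widetilde X^\top c):\ c\in\mathbb R^p,\ \|c\|^2\le n^{3/4}/p\bigr\}.$$

**Step II: Plausible adjustments.** Write $\widetilde X=A+N$, where $A$ consists of the leading $\bar r$ terms of the singular value decomposition. Let $N_i$ be the $i$-th row of $N$. With $k_0=\lceil\eta^2p\rceil$, define
$$H_i=\hat\sigma_iz_{k_0}+\frac{\kappa\|N\|}{\sqrt{\eta p}},\qquad \mathcal C=\Bigl\{a\in\operatorname{col}(A):\ \bigl|\{i:|Z_i-a_i|>H_i\}\bigr|\le3\eta p\Bigr\}.$$
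If $\mathcal C$ is empty, reject nothing. Otherwise choose any $\hat a\in\mathcal C$ and form the margins
$$h_{ik}=\tfrac12\bigl(|Z_i-\hat a_i|-\hat\sigma_iz_k\bigr)_+.$$

**Step III: Selection.** For $\pi\in[0,1]^p$ supported on $\{i:h_{ik}>0\}$, define
$$\operatorname{load}_k(\pi)=\max\Bigl\{\ \sup_{a\in\mathcal C}\sum_i\pi_i\,1\{|a_i-\hat a_i|\ge h_{ik}\},\ \ \kappa^2\Bigl\|\sum_i\frac{\pi_i}{h_{ik}^2}N_iN_i^\top\Bigr\|\ \Bigr\},$$
where the sums run over the support of $\pi$. Call $k$ *feasible* if some such $\pi$ satisfies
$$\sum_i\pi_i=k,\qquad \operatorname{load}_k(\pi)\le\beta k/3. \tag{6}$$
If no $k$ is feasible, reject nothing. Otherwise let $\hat k$ be the largest feasible value and $\hat\pi$ a corresponding solution. Reject a random set of exactly $\hat k$ hypotheses that contains $i$ with probability $\hat\pi_i$.

The last step can be done by systematic sampling (Madow, 1949). Lay half-open intervals of lengths $\hat\pi_i$ end to end from zero, and select those containing one of $U,U+1,\dots,U+\hat k-1$, with $U$ uniform on $[0,1)$. The vectors $\hat a$ and $\hat\pi$ may be chosen by any measurable rule.

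**Remark 1.** The first part of the load counts the discoveries that another plausible adjustment could overturn. The second bounds the number that could be overturned by factors missed by the principal components. Spectral constraints on weights are familiar from robust estimation (Diakonikolas et al., 2019). The thresholds $z_k$ use the reshaping device of Blanchard and Roquain (2008), and Step I is related to the diversified projections of Fan and Liao (2022).

**Remark 2.** Step I is a convex program. Membership of $\mathcal C$ and the indicators in the load are constant on the faces of an arrangement of $4p$ hyperplanes in dimension at most $\bar r$. For fixed $\bar r$, (6) is therefore a semidefinite program of polynomial size. Observed factors can simply be included among the latent ones.

## 3. Theoretical Results

The numbers $\beta,\eta\in(0,1)$, $\kappa>0$ and $d\ge8$ are fixed. Everything else may depend on $n$, and limits are taken as $n\to\infty$.

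**Assumption A.** We have $\mathcal E_t=\Psi U_t$ for a deterministic matrix $\Psi$ with $\|\Psi\|\le K$. The coordinates $U_{j,t}=g_j(\varepsilon_{j,t},\varepsilon_{j,t-1},\dots)$ have mean zero, and the $\varepsilon_{j,t}$ are i.i.d. over $(j,t)$. Let $U_{j,t}^{(\ell)}$ be obtained by replacing $\varepsilon_{j,t-\ell}$ with an independent copy, and put $\delta(\ell)=\max_j\|U_{j,t}-U_{j,t}^{(\ell)}\|_d$. Then
$$\sum_{\ell\ge0}(1+\ell)\delta(\ell)\le K,\qquad \min_if_i(0)\ge1/K.$$

**Assumption B.** The matrix $F$ is independent of $\mathcal E$, and $r\le\sqrt n$. With probability tending to one there are weights $M_t$, depending only on $F$, that satisfy (3) and $n^{-1}\sum_t|M_t|^d\le K$.

**Assumption C.** We have $n\le p\le Kn^{d/4-1}$, and at most $\eta p$ entries of $\mu$ are nonzero.

**Remark 3.** Assumption A uses the dependence measure of Wu (2005). It covers stationary ARMA and GARCH components with $d$ moments. By (4) and the ergodic theorem, the weights in Assumption B exist for any fixed stationary ergodic factor process with $d$ moments and $\gamma^\top\Sigma_F^{-1}\gamma<\kappa^2$. Stationarity of the factors is not required, however. The upper bound on $p$ has the same exponent as in Yang and Du (2023). Their conditions and ours are not nested; in particular, they do not require the factors to be independent of the errors.

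### 3.1. A Studentized Deviation Inequality

The first result shows that Step I works without estimating the factors or their number.

**Proposition 1.** *Under Assumptions A–C there are events $\Omega_n$, determined by $(F,\mathcal E)$, with $\mathbb P(\Omega_n)\to1$, on which the weights $M_t$ exist and such that the following hold for large $n$.*

*(a) On $\Omega_n$, we have $\hat\sigma_i\ge\sigma_i-K/m$ for every $i$, and $\hat\sigma_i\le\sigma_i+K/m$ for all but at most $pn^{-1/4}$ indices $i$.*

*(b) For all $i,k\le p$,*
$$\mathbb P\bigl(|\xi_i|>\hat\sigma_iz_k,\ \Omega_n\bigr)\le\frac{\beta k}{6p\log^2(ep/k)}.$$

The asymmetry in (a) is what allows arbitrary loadings. A series exposed to a factor of its own cannot be hedged, so its standard error may be overestimated. No standard error is appreciably underestimated.

### 3.2. FDR Control Theory

**Theorem 1.** *Under Assumptions A–C, for every sequence of loading matrices and every choice of $\bar r$, the procedure of Section 2.2 satisfies*
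$$\limsup_{n\to\infty}\mathrm{FDR}\le\beta.$$

Since the sequences are arbitrary, the bound is uniform in $B$ and $\mu$. The proof also allows $\bar r$ to depend on the data.

The argument is as follows. By (5), a null hypothesis can have a positive margin for only three reasons: $\xi_i$ is large, $\hat a_i$ is far from $(Aw)_i$, or $N_i^\top w$ is large. Proposition 1 controls the first, and the two parts of the load control the others. Details are in Appendix B.

### 3.3. Power

A signal pattern that coincides with a column of $B$ cannot be told apart from a risk premium. We therefore measure power with signals in random positions, as in the usual two-groups model. Let $S$ contain each index independently with probability $s/p$, independently of $(F,\mathcal E)$, where $s\to\infty$ and $s/p\to0$. Put
$$L=\log(p/s),\qquad \mathrm{Power}=\mathbb E\,\frac{|\mathcal R\cap S|}{|S|\vee1}.$$
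The vector $\mu$ is now a function of $S$, and the sparsity condition in Assumption C is required with probability tending to one. Further nonzero means outside $S$ are allowed.

**Theorem 2.** *Let Assumptions A–C hold. Suppose that $\bar r=o(s)$ and that the $(\bar r+1)$-th singular value of $BF^\top Q$ is $O_p(\sqrt p)$. Let $\epsilon>0$ and $C_n\to\infty$. If $|\mu_i|$ is at least the quantity (2) for every $i\in S$, then*
$$\liminf_{n\to\infty}\mathrm{Power}\ge1-25\eta/\beta.$$

**Remark 4.** The singular value condition holds for every $B$ if $\bar r\ge r$. More generally, $\bar r$ need only bound the number of factors with strength above order $p/n$. When the nonzero means number $o(p)$, any fixed $\eta>0$ is admissible, so the power can be made as close to one as desired. The procedure uses neither $s$ nor the constants in Assumption A.

### 3.4. Lower Bounds

Call a possibly randomized procedure *valid* if $\limsup\mathrm{FDR}\le\beta$ along every sequence of models satisfying Assumptions A–C. In parts (a) and (c) below, $\mu_i=\nu\,1\{i\in S\}$ with $\nu=\nu_n>0$.

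**Theorem 3.** *Let $p$ be as in Assumption C and fix $\epsilon\in(0,1)$. Every valid procedure has the following properties.*

*(a) Let the error series be independent copies of a Gaussian process $\sum_{\ell\ge0}\psi_\ell\varepsilon_{t-\ell}$ with $\sum_\ell(1+\ell)|\psi_\ell|<\infty$. Suppose that their common function $f=f_i$ is positive, and put $\sigma^2=f(0)+\kappa^2\max f$. If*
$$\nu\le(1-\epsilon)\,\sigma\sqrt{2L/n},$$
*then there is a sequence of models with one pervasive factor for which $\limsup\mathrm{Power}\le\beta$. This remains true if the factor and the law of the errors are known.*

*(b) Let $B=0$ and let the errors be i.i.d. $N(0,1)$. If $\|\mu\|\le(1-\epsilon)\kappa$, then $\limsup\mathbb P(\mathcal R\ne\emptyset)\le\beta$. In particular, $\limsup\mathrm{Power}\le\beta$ when $\mu_i=\nu1\{i\in S\}$ and $\nu\le(1-\epsilon)\kappa/\sqrt s$.*

*(c) Let the errors be i.i.d. $N(0,1)$. If*
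$$n^{-1/2}\le\nu=o\bigl((ns)^{-1/4}\bigr),\qquad 0\le\lambda=o\bigl(\sqrt p/(n\nu)\bigr),$$
*then there is a sequence of models with one Gaussian factor of strength at least $\lambda$ for which $\limsup\mathrm{Power}\le\beta$. This remains true if validity is required only for models of this kind.*

Power $\beta$ is the trivial value, since it is achieved by rejecting everything with probability $\beta$. The last step in the proof of (a) is the standard lower bound for sparse Gaussian sequences, whose sharp form is due to Abraham et al. (2024). Part (b) is a testing form of the fact that omitted risk factors generate pricing errors of bounded size (Chamberlain and Rothschild, 1983; MacKinlay, 1995).

Over models with $r=o(s)$, Theorem 2 and parts (a) and (b) identify the minimax boundary:

| Number of signals | Smallest signal size that can be discovered |
|---|---|
| $s\log(p/s)\gg n$ | $(1+o(1))\,\sigma\sqrt{2\log(p/s)/n}$, as with observed factors |
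| $s\log(p/s)=O(n)$ | of order $1/\sqrt s$ |

**Remark 5.** In the second regime the boundary does not improve with $n$. Part (b) also shows why $\kappa$ is needed. A procedure that is valid for every $\kappa$ has trivial power against all signals of bounded norm, however long the sample.

**Remark 6.** In (b), the factor is hidden in the unknown error covariance. Part (c) shows that the obstruction remains when that covariance is known. Take $\nu$ of order $\sqrt{(\log p)/n}$ and $s=o(n/\log^2p)$. Then nontrivial power cannot be guaranteed by assuming that the factor has strength at least $\lambda$, for any $\lambda=o(\sqrt{p/(n\log p)})$. This includes strengths that diverge polynomially.

## 4. Conclusions

FDR control under dynamic factor models does not require the factors to be estimable. A bound on their Sharpe ratio suffices. The price of dropping all conditions on the loadings is a term of order $1/\sqrt s$ in the detection boundary.

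Three questions remain open. First, the constant $\sigma_i$ is optimal in the worst case over factors that obey the stated bound, and we have not shown that one can adapt to a smaller actual Sharpe ratio. Second, for errors known to be independent across series, there is a gap between $(ns)^{-1/4}$ in Theorem 3(c) and $s^{-1/2}$ in Theorem 2 below the transition. Third, our results are asymptotic and the numerical constants in the procedure are conservative. We have not studied its performance at moderate sample sizes.

## Appendix A. Proof of Proposition 1

Let $\varrho_i(\ell)=\operatorname{cov}(\mathcal E_{i,0},\mathcal E_{i,\ell})$, and let $\Gamma_{i,k}$ be the covariance matrix of $k$ consecutive errors of series $i$. Let $e_i^{[\ell]}$ be the vector whose $t$-th entry is the conditional expectation of $\mathcal E_{i,t}$ given the innovations at times $t-\ell+1,\dots,t$.

**Lemma 1.** *Under Assumption A, the following hold uniformly in $i$.*

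*(i) For deterministic $v\in\mathbb R^n$ and $\ell\ge1$, $\|v^\top e_i\|_d\le K\|v\|$ and $\|v^\top(e_i-e_i^{[\ell]})\|_d\le K\|v\|/\ell$.*

*(ii) $\sum_\ell(1+|\ell|)|\varrho_i(\ell)|\le K$.*

*(iii) The $L^{d/2}$ norm of $\|G(e_i)-\Gamma_{i,m}\|$ is at most $Km/\sqrt J$.*

*(iv) For every deterministic set $T$ of rows, $\mathbb E\|\mathcal E_T\|\le K(\sqrt n+\sqrt{|T|})$.*

*Proof.* Let $\mathcal F_k$ be generated by the innovations at times $k$ and later, and put
$$D_{j,t,\ell}=\mathbb E(U_{j,t}\mid\mathcal F_{t-\ell})-\mathbb E(U_{j,t}\mid\mathcal F_{t-\ell+1}).$$
Then $U_{j,t}=\sum_{\ell\ge0}D_{j,t,\ell}$. Also $\|D_{j,t,\ell}\|_d\le\delta(\ell)$, because $D_{j,t,\ell}=\mathbb E(U_{j,t}-U^{(\ell)}_{j,t}\mid\mathcal F_{t-\ell})$.

For fixed $\ell$, these variables are reverse martingale differences in $t$ and are independent across $j$. Two applications of Burkholder's inequality give
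$$\Bigl\|\sum_j\Psi_{ij}\sum_tv_tD_{j,t,\ell}\Bigr\|_d\le K\delta(\ell)\|v\|.$$
Summing over all lags, or over lags at least $\ell$, proves (i). Orthogonality of the differences gives $|\varrho_i(\ell)|\le K\sum_{k\ge0}\delta(k)\delta(k+|\ell|)$, which proves (ii).

An entry of $G(e_i)$ is an average of $J$ products $\mathcal E_{i,t_1}\mathcal E_{i,t_2}$, one from each block. Replacing all innovations at time $t$ changes such a product by at most $K\{\delta(t_1-t)+\delta(t_2-t)\}$ in $L^{d/2}$, where $\delta$ vanishes at negative arguments. The products thus form a causal process in the blocks of innovations, with dependence measures summing to at most $K$. The argument for (i), with exponent $d/2$, bounds each centered entry by $K/\sqrt J$ in $L^{d/2}$. Passing to the Frobenius norm proves (iii).

For (iv) we use Theorem 1.1 of Vershynin (2011). It states that $\mathbb E\|\Phi Y\|\le K(\sqrt a+\sqrt b)$ if $\Phi$ is deterministic with $a$ rows and $\|\Phi\|\le1$, and $Y$ has $b$ columns and independent centered entries whose absolute moments of order $4.5$ are at most one. Split the columns of $(D_{j,t,\ell})_{j,t}$ into residue classes modulo $\ell+1$. Within a class the entries are independent. Hence
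$$\mathbb E\|\mathcal E_T\|\le K\sum_\ell(\ell+1)\delta(\ell)\bigl(\sqrt n+\sqrt{|T|}\bigr).\qquad\square$$

We record two consequences of (ii). First, $\|\Gamma_{i,k}\|\le\max f_i$, and the quadratic form of $\Gamma_{i,m}$ at a normalized complex exponential of frequency $\omega$ is $f_i(\omega)+O(1/m)$. Therefore
$$m^{-1}\mathbf 1_m^\top\Gamma_{i,m}\mathbf 1_m+\kappa^2\|\Gamma_{i,m}\|=\sigma_i^2+O(1/m). \tag{7}$$
Second, if $v_t=n^{-1/2}\cos(\omega t)$, then
$$\|\Gamma_{i,n}v-f_i(\omega)v\|\le K/\sqrt n. \tag{8}$$
Indeed, the absolute entries of this difference sum to at most $n^{-1/2}\sum_\ell|\ell\varrho_i(\ell)|$. Note also that $1/K\le\sigma_i\le K$.

For the rest of this appendix we condition on a value of $F$ for which the weights exist. This leaves the law of $\mathcal E$ unchanged, and all bounds are uniform in that value.

**Proof of part (a).** For a unit vector $v\in\mathbb R^m$, let $T_vx=(v^\top x_{[j]})_{j\le J}$. Then $T_vT_v^\top=I$ and, with $v_0=m^{-1/2}\mathbf 1_m$,
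$$\varsigma(x)^2=J^{-1}\max_{\|v\|=1}\bigl(\|T_{v_0}x\|^2+\kappa^2\|T_vx\|^2\bigr).$$
So $\varsigma$ is a seminorm, and $\varsigma(x)\le K\|x\|/\sqrt J$.

Let $\mathcal V$ be the span of $\mathbf 1_n$ and the columns of $F$, and let $\Pi_v$ be the orthogonal projection onto $T_v\mathcal V$. Let $v_i$ be a leading unit eigenvector of $\Gamma_{i,m}$. Expanding in an orthonormal basis of $T_v\mathcal V$ and using Lemma 1(i), we see that $\|\Pi_vT_ve_i\|^2$ has $L^{d/2}$ norm at most $K(r+1)\le K\sqrt n$. By Lemma 1 and Markov's inequality, each of the bounds
$$\|G(e_i)-\Gamma_{i,m}\|\le\frac1m,\qquad \max_{v\in\{v_0,v_i\}}\|\Pi_vT_ve_i\|^2\le\frac Jm,\qquad |\mathbf o^\top e_i|\le n^{1/4} \tag{9}$$
fails with probability at most $Km^{2d}n^{-d/4}=o(1/p)$.

Include in $\Omega_n$ the requirements that (9) holds for all $i$ and that $\|\mathcal E\|\le m\sqrt p$. The latter has probability tending to one by Lemma 1(iv). On this event, every $c$ allowed in Step I satisfies
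$$\|\mathcal E^\top c\|/\sqrt J\le mn^{3/8}/\sqrt J=o(1/m). \tag{10}$$

For any such $c$, we have $\tilde x_i-\widetilde X^\top c=e_i+g-\mathcal E^\top c$ with some $g\in\mathcal V$. Moreover,
$$\|T_v(e_i+g)\|^2\ge\|T_ve_i\|^2-\|\Pi_vT_ve_i\|^2.$$
Apply this with $v=v_0$ and $v=v_i$. By (7) and (9), $\varsigma(e_i+g)^2\ge\sigma_i^2-K/m$. Together with (10), this gives the lower bound on $\hat\sigma_i$.

For the upper bound, let $c_i$ be the $i$-th column of the orthogonal projection onto $\operatorname{col}(B)$. Then $B^\top c_i$ is the $i$-th row of $B$, and $\sum_i\|c_i\|^2\le r\le\sqrt n$. Hence $c_i$ is allowed in Step I for all but at most $pn^{-1/4}$ indices. When it is allowed, $\tilde x_i-\widetilde X^\top c_i=Q(e_i-\mathcal E^\top c_i)$, so
$$\hat\sigma_i\le\varsigma(e_i)+K\bigl(|\mathbf o^\top e_i|+\|\mathcal E^\top c_i\|\bigr)/\sqrt J\le\sigma_i+K/m.\qquad\square$$

**Proof of part (b).** By (8) with $\omega=0$, and since $w\perp\mathbf o$,
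$$\operatorname{var}(\xi_i)=(\mathbf o-w)^\top\Gamma_{i,n}(\mathbf o-w)\le\sigma_i^2+K/\sqrt n.$$
Take $\ell=\lceil n^{1/4}\rceil$. Cut $\{1,\dots,n\}$ into alternating long and short intervals of lengths $\lceil\sqrt n\rceil$ and $\ell$, the last interval possibly being shorter. For each interval $I$, put $Y_{i,I}=\sum_{t\in I}u_te^{[\ell]}_{i,t}$. Write
$$\xi_i=\xi_i^{\rm long}+\xi_i^{\rm short}+u^\top\bigl(e_i-e_i^{[\ell]}\bigr),$$
where the first two terms sum $Y_{i,I}$ over the long and the short intervals. Each is a sum of independent centered variables. The third term has $L^d$ norm at most $Kn^{-1/4}$, so its absolute value exceeds $1/m$ with probability $o(1/p)$.

Assumption B gives $\sum_t|u_t|^d\le Kn^{1-d/2}$. The short intervals contain at most $Kn^{3/4}$ points. Lemma 1(i) and Hölder's inequality therefore yield
$$\sum_I\mathbb E|Y_{i,I}|^d\le Kn^{1/2-d/4},\qquad \operatorname{var}(\xi_i^{\rm short})\le Kn^{-(1-2/d)/4}\le Kn^{-3/16}.$$
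It follows that $\mathbb P(\max_I|Y_{i,I}|>m^{-3})=o(1/p)$ and that $\operatorname{var}(\xi_i^{\rm long})\le\sigma_i^2+K/m$.

For independent centered variables $Y_j$ with total variance at most $V$, the one-sided Bernstein inequality applied to $\min(\pm Y_j,y)$ gives
$$\mathbb P\Bigl(\Bigl|\sum_jY_j\Bigr|>x,\ \max_j|Y_j|\le y\Bigr)\le2\exp\Bigl\{-\frac{x^2}{2(V+xy/3)}\Bigr\}. \tag{11}$$
For the short intervals, with $x=1/m$ and $y=m^{-3}$, the right side is at most $2e^{-m^2}=o(1/p)$. We can therefore complete the definition of $\Omega_n$ by requiring, for all $i$,
$$\max_I|Y_{i,I}|\le m^{-3},\qquad |\xi_i-\xi_i^{\rm long}|\le2/m.$$

Now let $x=(z_k-1)(\sigma_i+K'/m)$, and note that $z_k\le K\sqrt m$. For a large constant $K'$, (11) gives
$$\mathbb P\bigl(|\xi_i^{\rm long}|>x,\ \Omega_n\bigr)\le2e^{-(z_k-1)^2/2}=\frac{\beta k}{6p\log^2(ep/k)}.$$
By part (a), on $\Omega_n$ we have $\hat\sigma_iz_k-x\ge\sigma_i-K/\sqrt m\ge2/m$ for large $n$. This proves (b). $\square$

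## Appendix B. Proofs of Theorems 1 and 2

On $\Omega_n$, define
$$V_k=\bigl|\{i:|\xi_i|>\hat\sigma_iz_k\}\bigr|,\qquad \Xi=\max_{k\le p}V_k/k,\qquad a^*=Aw.$$
Equation (5) becomes
$$Z_i-a_i^*=\sqrt n\,\mu_i+\xi_i+N_i^\top w. \tag{12}$$

**Lemma 2.** *For large $n$, $\mathbb E(\Xi1_{\Omega_n})\le\beta/3$. Moreover, on $\Omega_n$, $V_{k_0}\le\eta p$ implies $a^*\in\mathcal C$.*

*Proof.* Since $V_k$ is nondecreasing in $k$,
$$\Xi\le\frac{V_p}p+\sum_{k<p}\frac{V_k}{k(k+1)}.$$
Proposition 1(b) then gives
$$\mathbb E(\Xi1_{\Omega_n})\le\frac\beta6\Bigl(1+\sum_{k<p}\frac1{(k+1)\log^2(ep/k)}\Bigr)\le\frac\beta6\Bigl(1+\int_1^p\frac{dy}{y\log^2(ep/y)}\Bigr)\le\frac\beta3.$$

By (12), $|Z_i-a_i^*|>H_i$ requires $\mu_i\ne0$, or $|\xi_i|>\hat\sigma_iz_{k_0}$, or $|N_i^\top w|>\kappa\|N\|/\sqrt{\eta p}$. Each alternative holds for at most $\eta p$ indices. For the third, this follows from $\|Nw\|\le\kappa\|N\|$. $\square$

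**Proof of Theorem 1.** We claim that on $\Omega_n$,
$$\mathbb E(\mathrm{FDP}\mid F,\mathcal E)\le\Xi+2\beta/3. \tag{13}$$
This is trivial if $\Xi\ge1$ or if nothing is rejected. Otherwise $V_{k_0}\le k_0-1\le\eta p$, so $a^*\in\mathcal C$ by Lemma 2.

Write $h_i=h_{i\hat k}$. If $i\in\mathcal I_0$ and $\hat\pi_i>0$, then (12) gives
$$\hat\sigma_iz_{\hat k}+2h_i=|Z_i-\hat a_i|\le|\xi_i|+|a_i^*-\hat a_i|+|N_i^\top w|.$$
Consequently,
$$1\le1\{|\xi_i|>\hat\sigma_iz_{\hat k}\}+1\{|a_i^*-\hat a_i|\ge h_i\}+(N_i^\top w)^2/h_i^2.$$
Multiply by $\hat\pi_i$ and sum. Since $a^*\in\mathcal C$ and $\|w\|\le\kappa$,
$$\sum_{i\in\mathcal I_0}\hat\pi_i\le V_{\hat k}+2\operatorname{load}_{\hat k}(\hat\pi)\le\hat k\,(\Xi+2\beta/3).$$
The left side is the conditional expected number of false rejections, and there are exactly $\hat k$ rejections. This proves (13). By Lemma 2, $\mathrm{FDR}\le\beta+\mathbb P(\Omega_n^c)$. $\square$

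**Proof of Theorem 2.** We may assume $\eta<\beta/25$. By Proposition 1(b) and Markov's inequality, $\mathbb P(V_{k_0}>\eta p,\Omega_n)\le\eta$ for large $n$. Hence, with probability at least $1-\eta-o(1)$, the event $\Omega_n$ holds and $a^*\in\mathcal C$. Statements below that involve $\hat a$ refer to this event.

The matrix $\widetilde X$ does not depend on $\mu$. Thus $A$, $N$, $\hat\sigma_i$, $H_i$, $\xi$ and $w$ are functions of $(F,\mathcal E)$, and are independent of $S$. Also $|S|/s\to1$ in probability.

*Step 1: Typical series.* Lemma 1(iv) gives $\|\mathcal E\|=O_p(\sqrt p)$. By Weyl's inequality and the singular value condition, $\|N\|=O_p(\sqrt p)$. Let $P$ be the projection onto the leading $\bar r$ right singular vectors of $\widetilde X$. Then
$$N=W+\mathcal EQ(I-P),\qquad W=BF^\top Q(I-P).$$
The matrix $W$ has rank at most $\sqrt n$ and norm $O_p(\sqrt p)$. Its rows therefore satisfy $\sum_i\|W_i\|^2=O_p(p\sqrt n)$. We also have $\|\xi\|^2+\|Nw\|^2=O_p(p)$.

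Let $\mathcal T$ be the set of indices with
$$\hat\sigma_i\le\sigma_i+K/m,\qquad |\xi_i|+|N_i^\top w|\le L^{1/4},\qquad \|W_i\|^2\le\sqrt{nL}.$$
Since $L\to\infty$, the preceding bounds and Proposition 1(a) give $|\mathcal T^c|=o_p(p)$. By independence, $|S\setminus\mathcal T|=o_p(s)$. As $z_{k_0}=O(1)$, we also have $H:=\max_{i\in\mathcal T}H_i=O_p(1)$.

*Step 2: Plausible adjustments agree on most signals.* For $v\in\operatorname{col}(A)$, let $D(v)=\{i:|v_i|>2H\}$. Each such set is the trace of a union of two half-spaces in dimension at most $\bar r$. The family therefore has VC dimension at most $K\bar r$.

For a family of VC dimension $q\ge1$ on $k$ points, the expected supremum of the absolute sums of independent signs over its members is at most $K\sqrt{qk}$ (Vershynin, 2018, proof of Theorem 8.3.23). Symmetrization, conditionally on $(F,\mathcal E)$, thus gives
$$\mathbb E\sup_v\Bigl||S\cap D(v)|-\frac sp|D(v)|\Bigr|\le K\,\mathbb E\sqrt{\bar r|S|}\le K\sqrt{\bar rs}=o(s).$$
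For $a\in\mathcal C$, the definition of $\mathcal C$ gives $|D(a-\hat a)|\le6\eta p+|\mathcal T^c|$. Hence
$$\sup_{a\in\mathcal C}|S\cap D(a-\hat a)|\le(6\eta+o_p(1))s. \tag{14}$$
Put $\mathcal G=(S\cap\mathcal T)\setminus D(a^*-\hat a)$. Then $|S\setminus\mathcal G|\le(6\eta+o_p(1))s$.

*Step 3: The set $\mathcal G$ has small load.* Let
$$h=\tfrac14\Bigl(\epsilon\min_i\sigma_i\sqrt{2L}+C_n\sqrt{n/s}\Bigr).$$
Uniformly in $k\ge s/2$, we have $z_k\le(1+o(1))\sqrt{2L}$. For $i\in\mathcal G$, (12) gives
$$2h_{ik}\ge\sqrt n|\mu_i|-L^{1/4}-2H-\hat\sigma_iz_k\ge4h-o_p(\sqrt L).$$
So, outside an event of vanishing probability, $h_{ik}\ge h>2H$ for all $i\in\mathcal G$ and $k\ge s/2$. The first part of $\operatorname{load}_k(1_{\mathcal G})$ is then bounded by (14).

For the second part, let $\chi_i=1\{i\in S\}$. Given $(F,\mathcal E)$, the expected squared Frobenius norm of $\sum_{i\in\mathcal T}(\chi_i-s/p)W_iW_i^\top$ is at most $(s/p)\sum_{i\in\mathcal T}\|W_i\|^4\le snL$. Hence
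$$\|W_{S\cap\mathcal T}\|^2\le\frac sp\|W\|^2+O_p(\sqrt{snL})=O_p\bigl(s+\sqrt{snL}\bigr).$$
Lemma 1(iv), applied given $S$, shows that $\|\mathcal E_S\|^2=O_p(n+s)$. Since $sh^2\ge(sL+C_n^2n)/K$,
$$\|N_{\mathcal G}\|^2=O_p\bigl(n+s+\sqrt{snL}\bigr)=o_p(sh^2).$$
The second part of the load is at most $\kappa^2\|N_{\mathcal G}\|^2/h^2=o_p(s)$. We conclude that
$$\Lambda:=\max_{k\ge s/2}\operatorname{load}_k(1_{\mathcal G})\le(6\eta+o_p(1))s.$$

*Step 4: Maximality.* Since $6\eta<0.24\beta$, outside an event of vanishing probability we have $|\mathcal G|\ge3s/4$ and $\Lambda\le\beta s/4\le\beta|\mathcal G|/3$. So $|\mathcal G|$ is feasible, and $\hat k\ge s/2$.

Let $\Delta=\sum_{i\in\mathcal G}(1-\hat\pi_i)$ and $j=\lfloor\Delta\rfloor$. If $j\ge1$, define
$$\pi_i'=\hat\pi_i+(j/\Delta)(1-\hat\pi_i)1\{i\in\mathcal G\}.$$
Then $\pi'\in[0,1]^p$, $\sum_i\pi_i'=\hat k+j$, and $\pi'\le\hat\pi+1_{\mathcal G}$. The load is monotone and subadditive in $\pi$, and it is nonincreasing in $k$. Therefore
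$$\operatorname{load}_{\hat k+j}(\pi')\le\beta\hat k/3+\Lambda.$$
As $\hat k+j$ is not feasible, $\beta j/3<\Lambda$. In every case, then, $\Delta\le1+3\Lambda/\beta$.

Given $(F,\mathcal E,S)$, the expected number of missed signals is at most
$$|S\setminus\mathcal G|+\Delta\le\bigl(6\eta+18\eta/\beta+o_p(1)\bigr)s.$$
Adding the probability $\eta+o(1)$ excluded at the start gives $\limsup(1-\mathrm{Power})\le7\eta+18\eta/\beta\le25\eta/\beta$. $\square$

## Appendix C. Proof of Theorem 3

**Proof of part (b).** Let $\gamma=(1-\epsilon/2)\kappa$ and $b=\mu/\gamma$, so that $\|b\|\le1-\epsilon/2$. Consider a second model in which all means are zero, the loading vector is $b$, the factor is i.i.d. $N(\gamma,1)$, and the errors are i.i.d. $N(0,I-bb^\top)$. It satisfies Assumptions A–C, by Remark 3.

In both models the observations are i.i.d. $N(\mu,I)$. In the second, the FDR equals $\mathbb P(\mathcal R\ne\emptyset)$. This proves the first claim along every sequence $\mu$, and hence uniformly in $\mu$. The second claim follows, with $\epsilon/2$ in place of $\epsilon$, because $|S|/s\to1$ in probability. $\square$

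**A reduction for parts (a) and (c).** We fix the laws of $F$ and $\mathcal E$, and draw $B$ from a prior, independently of $(S,F,\mathcal E)$. The FDR averaged over $(B,S)$ is at most $\beta+o(1)$. Otherwise a nearly worst pair $(B,S)$ with $|S|\le\eta p$, chosen for each $n$, would contradict validity.

Let $q=q_n\to\infty$. If $|\mathcal R|>qs$ and $|S|\le2s$, then $\mathrm{FDP}\ge1-2/q$. Hence $\mathbb P(|\mathcal R|>qs)\le\beta+o(1)$. It therefore suffices to show, for some such $q$, that
$$\mathbb E\bigl[\,|\mathcal R\cap S|\,1\{|\mathcal R|\le qs\}\bigr]=o(s). \tag{15}$$
Indeed, the power averaged over $B$ is then at most $\beta+o(1)$. Any set of loadings with prior probability tending to one then contains a deterministic $B$ with power at most $\beta+o(1)$.

**Proof of part (a).** Let $f^*=\max f$. Choose $\omega_n=2\pi j_n/n$, with integers $1\le j_n<n/2$, such that $f(\omega_n)\to f^*$. Put
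$$F_t=\kappa+\sqrt2\cos(\omega_nt),\qquad M_t=1-\kappa\sqrt2\cos(\omega_nt).$$
These satisfy Assumption B. Let the loadings be i.i.d. $N(0,1)$, so that $\|B\|^2/p\to1$ in probability.

Given $S$, the rows $x_i$ are independent with laws $N(\chi_i\sqrt n\nu\,\mathbf o,\ \Gamma+FF^\top)$, where $\chi_i=1\{i\in S\}$ and $\Gamma=\Gamma_{i,n}$. The likelihood ratio for $\chi_i=1$ against $\chi_i=0$ is $\exp(\alpha Y_i-\alpha^2/2)$, where $Y_i\sim N(\chi_i\alpha,1)$ is a linear function of $x_i$ and
$$\alpha^2=n\nu^2\,\mathbf o^\top(\Gamma+FF^\top)^{-1}\mathbf o.$$

Write $F=\sqrt n(\kappa\mathbf o+v)$, where $v$ is a unit vector orthogonal to $\mathbf o$. Since $\|\Gamma^{-1}\|\le1/\min f$, (8) shows that $\Gamma^{-1}\mathbf o-\mathbf o/f(0)$ and $\Gamma^{-1}v-v/f^*$ tend to zero in norm. We use the identity
$$\mathbf o^\top(\Gamma+FF^\top)^{-1}\mathbf o=\min_{c\in\mathbb R}\bigl\{(\mathbf o-cF)^\top\Gamma^{-1}(\mathbf o-cF)+c^2\bigr\}.$$
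The choice $c=y/\sqrt n$ with $y=\kappa f^*/\sigma^2$ bounds the right side by
$$\frac{(1-\kappa y)^2}{f(0)}+\frac{y^2}{f^*}+o(1)=\frac1{\sigma^2}+o(1).$$
Thus $\alpha^2\le2(1-\epsilon)L$ for large $n$.

The expected number of $i\in S$ with $Y_i>\alpha+L^{1/4}$ is $o(s)$. If $Y_i\le\alpha+L^{1/4}$, then for large $n$,
$$\mathbb P(i\in S\mid X)\le2\exp\bigl(-L+\alpha^2/2+\alpha L^{1/4}\bigr)\le e^{-\epsilon L/2}.$$
So the left side of (15) is at most $o(s)+qse^{-\epsilon L/2}$. Taking $q=L$ proves (15). The factor and the error law were fixed throughout, so they may be known to the procedure. $\square$

**Proof of part (c).** Let $F_t$ be i.i.d. $N(\gamma,1)$ with $\gamma=\kappa/2$. Put $F^\circ=F-\gamma\mathbf 1_n$ and $b=\nu/\gamma$. Choose $q\to\infty$ so slowly that $q^2ns\nu^4\to0$. Since $\nu\ge n^{-1/2}$ and $p\ge n$, we also have $q^2s/p\to0$.

Take the loadings
$$B_i=b\zeta_i+\tau g_i,\qquad \tau^2=2\lambda/p,$$
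where the $\zeta_i$ are Bernoulli$(q^2s/p)$, the $g_i$ are $N(0,1)$, and all are independent. Then $\|B\|^2\ge\lambda$ with probability tending to one. Given $F$ and the labels $(\chi_i,\zeta_i)_{i\le p}$, the rows are independent, with
$$x_i\sim N\bigl((\chi_i+\zeta_i)\nu\mathbf 1_n+\zeta_ibF^\circ,\ I+\tau^2FF^\top\bigr).$$
We show that a signal, with labels $(1,0)$, cannot be distinguished from an exposed null series, with labels $(0,1)$. We use the Kullback–Leibler bound
$$\mathrm{KL}\bigl(N(y,I+\tau^2FF^\top)\,\|\,N(0,I)\bigr)\le\tfrac12\|y\|^2+\tfrac14\tau^4\|F\|^4. \tag{16}$$

Fix $i$, and let $X_{-i}$ denote the other rows. Write $\mathsf I$ for mutual information. The labels are independent of $F$, so conditioning on them can only increase $\mathsf I(F;X_{-i})$. Comparing row $j$ with the law $N((\chi_j+\zeta_j)\nu\mathbf 1_n,I)$, which does not involve $F$, and using (16), we obtain
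$$\mathsf I(F;X_{-i})\le K\bigl(q^2snb^2+p\tau^4n^2\bigr). \tag{17}$$

Let $e\sim N(0,I_n)$ be independent of everything else. Let $P_0$ be the law of $(\nu\mathbf 1_n+e,\,X_{-i})$ and $P_1$ the law of $(\nu\mathbf 1_n+bF^\circ+e,\,X_{-i})$. By (16) and Pinsker's inequality, the laws of $X$ given $(\chi_i,\zeta_i)=(1,0)$ and $(0,1)$ are within total variation distance $K\tau^2n$ of $P_0$ and $P_1$, respectively. Here $\tau^2n=o(1/(\nu\sqrt p))=o(1)$. Also,
$$\mathrm{KL}(P_1\|P_0)=\mathsf I(bF^\circ+e;X_{-i})+\mathrm{KL}\bigl(N(0,(1+b^2)I_n)\,\|\,N(0,I_n)\bigr).$$
The second term is at most $nb^4/4$.

For the first term we use the inequality of Talagrand (1996). It states that any law $P$ on $\mathbb R^n$ can be coupled with $N(0,I_n)$ with mean squared distance at most $2\,\mathrm{KL}(P\|N(0,I_n))$. Apply it to the conditional law of $F^\circ$ given $X_{-i}$. The divergence is jointly convex, and $\mathrm{KL}(N(by,I)\|N(by',I))=b^2\|y-y'\|^2/2$. It follows that
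$$\mathsf I(bF^\circ+e;X_{-i})\le b^2\,\mathsf I(F;X_{-i}).$$
Together with (17), this gives
$$\mathrm{KL}(P_1\|P_0)\le K\bigl(q^2ns\nu^4+\nu^2n^2\lambda^2/p\bigr)\to0.$$

Let $\mathcal D_i$ be the event that $i\in\mathcal R$ and $|\mathcal R|\le qs$. By Pinsker's inequality and $\mathbb P(\zeta_i=1)\to0$, uniformly in $i$,
$$\mathbb P(\mathcal D_i\mid\chi_i=1)\le\mathbb P(\mathcal D_i\mid\chi_i=0,\zeta_i=1)+o(1)\le\frac{2p}{q^2s}\,\mathbb P(\mathcal D_i)+o(1).$$
Multiply by $s/p$ and sum over $i$. Since $\sum_i\mathbb P(\mathcal D_i)\le qs$, the left side of (15) is at most $2s/q+o(s)=o(s)$. Validity was used only for these one-factor Gaussian models, and only on the event $\|B\|^2\ge\lambda$. $\square$
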